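\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dM}{\partial_\infty M}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Density, scattering, and spectral type]{Density, scattering, and spectral type of minimal submanifolds of hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact bound on volume growth that forces a proper minimal submanifold of hyperbolic space to have absolutely continuous spectrum. If the density is finite, then the wave operator exists, the spectral measures at points satisfy a sharp Szeg\H{o} inequality, and the absolutely continuous spectrum is $[(m-1)^2/4,\infty)$, with infinite multiplicity. No assumption is made on curvature or topology. On the other hand, there are embedded minimal discs with purely singular spectrum whose density grows arbitrarily slowly.
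\end{abstract}

\subjclass[2020]{58J50, 53A10, 35P25}
\keywords{Minimal submanifolds, absolutely continuous spectrum, wave operators, Szeg\H{o} condition}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Spectrum of minimal submanifolds}
The Laplacian of a complete noncompact manifold splits into an absolutely continuous part and a singular part. Its spectrum, as a set, can often be found from coarse information such as the growth of volume. The spectral type is more delicate. It is usually determined by comparing the manifold with a model at infinity, which requires control of the metric there.

\medskip

In this paper, $M$ is a smooth manifold without boundary, of dimension $m\ge2$, properly and minimally immersed in the hyperbolic space $\HH^n$. We put
$$
\kappa=\frac{m-1}{2}.
$$
Let $(r,\theta)$ be polar coordinates in $\HH^n$ centered at a point $o$. Here $\theta$ belongs to the unit sphere $S\subset\R^n$, which we identify with the sphere at infinity. We regard $r$ and $\theta$ as functions on $M$ and write $M_R=\{r\le R\}\subset M$. The {\bf asymptotic boundary} $\dM\subset S$ consists of the limits of $\theta(x_j)$ along sequences with $r(x_j)\to\infty$. The {\bf density} of $M$ is
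$$
\Theta(R)=\frac{|M_R|}{\mathcal V(R)},
$$
where $\mathcal V(R)$ is the volume of a ball of radius $R$ in $\HH^m$. By Anderson's monotonicity formula \cite{An}, $\Theta$ is non-decreasing. One says that $M$ has {\bf finite density} if $\Theta$ is bounded.

\medskip

Lima, Mari, Montenegro, and Vieira \cite{LMMV} proved that the spectrum of $-\Delta_M$ is $[\kappa^2,\infty)$ if $\liminf_{R\to\infty}R^{-1}\log\Theta(R)=0$. Their theorem needs no hypothesis on curvature or topology, and it leaves the spectral type undetermined. We answer the question of which bounds on $\Theta$ guarantee absolutely continuous spectrum: boundedness does, and no weaker bound does.

\subsection{Absolutely continuous spectrum}
The positive result needs only a local assumption. Given an open set $\Omega\subset S$, we say that $M$ has {\bf finite density over $\Omega$} if
\begin{equation}\label{fd}
|M_R\cap\{\theta\in K\}|=O(e^{2\kappa R}),\qquad R\to\infty,
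\end{equation}
for every compact $K\subset\Omega$. For $\Omega=S$, this is finite density.

\begin{Thm}\label{t1}
Suppose that $M$ has finite density over an open set that meets $\dM$. Then the absolutely continuous part of $-\Delta_M$ is unitarily equivalent to $-\Delta_{\HH^m}$. That is, it has Lebesgue spectrum of infinite multiplicity on $[\kappa^2,\infty)$.
\end{Thm}

\begin{Thm}\label{t2}
Let $\Lambda\colon\R_+\to\R_+$ satisfy $\Lambda(R)\to\infty$ as $R\to\infty$. There is a properly embedded minimal disc $M\subset\HH^3$ such that $\Theta(R)\le\Lambda(R)$ for all large $R$, and the spectrum of $-\Delta_M$ is $[1/4,\infty)$ and purely singular. The principal curvatures of $M$ can be made uniformly as small as we wish.
\end{Thm}

Theorem \ref{t1} applies to solutions of the asymptotic Plateau problem with rough boundary data.

\begin{Cor}\label{c1}
The conclusion of Theorem \ref{t1} holds in each of the following cases.
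\begin{itemize}
\item[$(a)$] $M$ is a smooth solution, given by Anderson's construction \cite{An}, of the Plateau problem for an integral $(m-1)$-cycle in $S$.
\item[$(b)$] $M\subset\HH^{m+1}$ is the smooth boundary of a locally perimeter minimizing set, and some nonempty relatively open subset of $\dM$ can be covered by $O(\delta^{1-m})$ balls of radius $\delta$, as $\delta\to0$.
\end{itemize}
For $m=2$, the last condition holds whenever $\dM$ is a Jordan curve that contains a rectifiable arc.
\end{Cor}

Let us compare these statements with earlier results. The lower bound $-\Delta_M\ge\kappa^2$ is due to Cheung and Leung \cite{CL}. Besides \cite{LMMV}, the spectrum as a set was found by Kokarev \cite{Ko1}, \cite{Ko2} for submanifolds that are $C^1$ up to infinity. If the metric of $M$ is smoothly conformally compact, absolute continuity follows from the work of Mazzeo and Melrose \cite{MM} and Mazzeo \cite{Ma}. More general ends are treated by Kumura \cite{Ku} and by Ito and Skibsted \cite{IS}, under pointwise conditions on derivatives of an exhaustion function. Condition \eqref{fd} supplies no such pointwise information. To our knowledge, even the existence of some absolutely continuous spectrum under the finite density assumption was not known.

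\subsection{Wave equation}
Theorem \ref{t1} comes from a dynamical characterization of finite density. Put
$$
H=-\Delta_M-\kappa^2\ge0,\qquad A=\sqrt H.
$$
For a function $u(t,x)$, let $[u](t)=(Au(t),\partial_tu(t))\in L^2(M)\oplus L^2(M)$. Solutions of
\begin{equation}\label{we}
\partial_t^2u+Hu=0
\end{equation}
with Cauchy data in $H^1(M)\times L^2(M)$ satisfy $[u](t)=U_t[u](0)$, where
$$
U_t=\begin{pmatrix}\cos tA&\sin tA\\-\sin tA&\cos tA\end{pmatrix}
$$
is a unitary group.

Let $\mathcal P(\Omega)$ be the linear span of the functions $\gamma(s)a(\theta)$ on $\R\times\Omega$ of the following kind. The factor $a$ belongs to $C_c^\infty(\Omega)$. The factor $\gamma$ is continuous, piecewise $C^1$ with finitely many corners, vanishes near $-\infty$, and satisfies $|\gamma|+|\gamma'|=O(e^{-\kappa s})$. Fix a smooth function $\chi\colon\R\to[0,1]$ with $\chi(r)=0$ for $r\le1$ and $\chi(r)=1$ for $r\ge2$. The {\bf outgoing wave} with profile $G\in\mathcal P(\Omega)$ is
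$$
u_G(t,x)=\chi(r)e^{-\kappa r}G(t-r,\theta).
$$

\noindent{\bf Definition.} We say that the {\bf wave operator exists over $\Omega$} if the norm limit
\begin{equation}\label{wo}
WG=\lim_{t\to+\infty}U_{-t}[u_G](t)
\end{equation}
exists for every $G\in\mathcal P(\Omega)$.

\begin{Thm}\label{t3}
The wave operator exists over $\Omega$ if and only if $M$ has finite density over $\Omega$. In that case, there is a Radon measure $\nu$ on $\Omega$ with support $\Omega\cap\dM$ such that
\begin{equation}\label{iso}
\|WG\|^2=2\int_\Omega\int_\R|\partial_sG|^2\,ds\,d\nu,\qquad
U_\tau WG=W\bigl(G(\cdot+\tau,\cdot)\bigr).
\end{equation}
\end{Thm}

The size of the density controls the absolutely continuous spectrum quantitatively. For $x\in M$, let $\mu_x=w_x\,dk+\mu_{x,\mathbf s}$ be the even measure on $\R$ such that $\int F\,d\mu_x$ is the value at $(x,x)$ of the integral kernel of $F(A)$, for all even Schwartz functions $F$. We call it the {\bf spectral measure at $x$}. For $M=\HH^m$, it is the Plancherel measure $w_0\,dk$, see \eqref{pl}.

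\begin{Thm}\label{t4}
Let $x\in M$, take $o$ to be the image of $x$, and suppose that $\Theta_x=\liminf_{R\to\infty}\Theta(R)$ is finite. Then
\begin{equation}\label{sz}
\frac1\pi\int_\R\log\frac{w_x(k)}{w_0(k)}\,\frac{\kappa\,dk}{k^2+\kappa^2}\ \ge\ -\log\Theta_x .
\end{equation}
The same is true if $\HH^n$ is replaced by any complete simply connected manifold with sectional curvature at most $-1$.
\end{Thm}

Equality holds for a totally geodesic $\HH^m\subset\HH^n$. The convergence of the integral in \eqref{sz} is the Szeg\H{o} condition for $\mu_x$.

\medskip

We add a few comments on the methods. The form of $u_G$ is that of the translation representation of Lax and Phillips \cite{LP} and of the radiation fields of S\'a Barreto \cite{SB}. For smooth compactly supported $G$, condition \eqref{fd} gives only the square integrability in $t$ of $\|(\partial_t^2+H)u_G\|$, which is not enough for Cook's method. We use minimality to find one profile for which the curve $t\mapsto U_{-t}[u_G](t)$ has almost orthogonal increments. The translates of that profile generate all the others.

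For canonical systems and Krein strings, Bessonov and Denisov \cite{BD} showed that the Szeg\H{o} condition governs both the persistence of a wave near its front and the existence of wave operators. Our proof of Theorem \ref{t4} uses their technique of combining finite propagation speed with Krein's extremal problem. Deducing strong convergence from convergence of norms and one computable inner product is classical for orthogonal polynomials, and is also used in \cite{BD}. Logarithmic integrals were applied to Schr\"odinger operators by Deift and Killip \cite{DK} and, in several dimensions, in \cite{De04} and \cite{LNS}. The mechanism behind Theorem \ref{t2} is that of Pearson's sparse potentials \cite{Pe}.

We do not claim that $W$ is complete, or that finite density excludes singular spectrum. Minimal submanifolds of Euclidean space are not covered by our arguments.

\medskip

Theorems \ref{t1} and \ref{t3} and Corollary \ref{c1} are proved in Section \ref{s2}. Section \ref{s3} is devoted to Theorem \ref{t4}, and Section \ref{s4} to Theorem \ref{t2}. Three auxiliary facts are placed in the Appendix.

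\subsection{Notation}\

\noindent$\bullet$ $|E|$ is the Riemannian volume of $E\subset M$. Integrals over $M$ are taken with respect to this volume.

\noindent$\bullet$ $\nabla$ and $\Delta$ are the gradient and the Laplacian of $M$, and $\Hess$ is the Hessian in $\HH^n$. The letter $H$ also denotes the differential expression $-\Delta-\kappa^2$.

\noindent$\bullet$ $\omega$ is the volume of the unit sphere in $\R^m$, so that $\mathcal V(R)=\omega\int_0^R\sinh^{m-1}s\,ds$.

\noindent$\bullet$ $C$ is a positive constant whose value may vary. It never depends on the time variables.

\section{Scattering on minimal submanifolds}\label{s2}

\subsection{Basic formulas and known results}
Since $M$ is proper, it is complete, and $H$ is essentially self-adjoint on $C_c^\infty(M)$. Solutions of \eqref{we} propagate with speed at most one \cite{CGT}. The function $r$ is $1$-Lipschitz. Hence, if the Cauchy data of a solution at time $s$ are supported in $M_s$, then at time $t\ge s$ they are supported in $M_t$.

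By minimality, $\Delta F$ is the trace of $\Hess F$ over $TM$, for every smooth function $F$ on $\HH^n$. We call $\ell$ {\bf linear} if it is the restriction of a linear form to the hyperboloid model of $\HH^n$. Examples are $\cosh r$ and $\langle\theta,p\rangle\sinh r$, $p\in S$. Linear functions satisfy $\Hess\ell=\ell g_{\HH^n}$, so
\begin{equation}\label{lin}
\Delta\ell=m\ell.
\end{equation}
Put $\eps=1-|\nabla r|^2\in[0,1]$. For $\ell=\cosh r$, formula \eqref{lin} becomes
\begin{equation}\label{dr}
\Delta r=(2\kappa+\eps)\coth r.
\end{equation}
The Laplacian of a smooth function vanishes almost everywhere on each of its level sets. Since $\Delta\cosh r>0$, all level sets of $r$ have measure zero. From the form $dr^2+\sinh^2r\,d\theta^2$ of the ambient metric, we get
\begin{equation}\label{ang}
|\nabla a(\theta)|+|\Delta a(\theta)|\le C_ae^{-r},\qquad r\ge1,\quad a\in C^\infty(S).
\end{equation}

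We will also use the {\bf convex hull property} \cite{An}: if an open half-space meets $M$, then its closed trace on $S$ meets $\dM$. Indeed, write the half-space as $\{\ell>0\}$ with $\ell$ linear. If the claim failed, $\ell$ would attain a positive maximum on $M$, contrary to \eqref{lin}.

\subsection{The measure at infinity}
In this subsection, $M$ has finite density over $\Omega$. Thus, for compact $K\subset\Omega$,
\begin{equation}\label{shell}
\sup_{R\ge1}\int_{\{R\le r\le R+1,\ \theta\in K\}}e^{-2\kappa r}<\infty.
\end{equation}
The first lemma is a local form of the monotonicity formula.

\begin{Lem}\label{l1}
For every compact $K\subset\Omega$, we have
\begin{equation}\label{def}
\int_{\{r\ge1,\ \theta\in K\}}(\eps+e^{-r})e^{-2\kappa r}<\infty.
\end{equation}
There is a Radon measure $\nu$ on $\Omega$ such that
\begin{equation}\label{nu}
\lim_{t\to\infty}\int_{\{r\ge1\}}\psi(t-r)b(\theta)e^{-2\kappa r}=\int_\R\psi\,ds\int_\Omega b\,d\nu
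\end{equation}
for all $b\in C_c^\infty(\Omega)$ and all piecewise continuous $\psi$ with $\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|\psi|<\infty$.
\end{Lem}

\begin{proof}
The term $e^{-r}$ in \eqref{def} is handled by \eqref{shell}. Consider the vector field $Y_b=\chi(r)b(\theta)e^{-2\kappa r}\nabla r$. By \eqref{dr} and \eqref{ang},
\begin{equation}\label{div}
\operatorname{div}Y_b=e^{-2\kappa r}\bigl(m\eps\,b(\theta)+O(e^{-r})\bigr),\qquad r\ge1.
\end{equation}
The remainder vanishes unless $\theta\in\supp b$, so its contribution is integrable. Take $\psi\in C_c^\infty(\R)$ and put $\Psi(s)=\int_{-\infty}^s\psi$. The field $\Psi(t-r)Y_b$ has compact support, and the divergence theorem gives
\begin{equation}\label{flux}
\int_M\psi(t-r)\chi(r)b(\theta)(1-\eps)e^{-2\kappa r}=\int_M\Psi(t-r)\operatorname{div}Y_b.
\end{equation}
The left-hand side is bounded in $t$ by \eqref{shell}. Choosing $b\ge0$ and a nonzero $\psi\ge0$, we get \eqref{def} from \eqref{div} and monotone convergence.

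Now $\operatorname{div}Y_b\in L^1(M)$ for every $b$. Let $t\to\infty$ in \eqref{flux}. The term with $\eps$ on the left tends to zero by \eqref{def}. We obtain \eqref{nu} for $\psi\in C_c^\infty(\R)$, with $\int_M\operatorname{div}Y_b$ in place of $\int b\,d\nu$. This linear functional of $b$ is therefore positive, and it defines a Radon measure $\nu$.

Finally, fix $b\ge0$. The integral on the left of \eqref{nu} is the integral of $\psi$ against a positive measure on $\R$. These measures have uniformly bounded mass on unit intervals and converge vaguely to a multiple of Lebesgue measure. That gives \eqref{nu} for the stated class of $\psi$.
\end{proof}

\begin{Lem}\label{l2}
We have $\supp\nu=\Omega\cap\dM$.
\end{Lem}

\begin{proof}
The inclusion $\supp\nu\subset\dM$ follows from \eqref{nu}. Take $p\in\Omega\cap\dM$ and a non-negative $b\in C_c^\infty(\Omega)$ equal to $1$ near $p$. Choose $\tau\in(0,1)$ such that $b=1$ on $\{\langle\theta,p\rangle\ge\tau\}$, and put
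\begin{equation}\label{ell}
\ell=\langle\theta,p\rangle\sinh r-\tau\cosh r,\qquad \ell_+=\max(\ell,0).
\end{equation}
Since $p\in\dM$, the function $\ell_+$ is not identically zero on $M$. On its support, $b(\theta)=1$, the function $r$ is bounded away from zero, and $\ell_++|\nabla\ell_+|\le Ce^r$.

By \eqref{lin} and Kato's inequality, $\Delta\ell_+\ge m\ell_+$ weakly. By \eqref{dr}, the function $g=e^{-mr}$ satisfies $\Delta g<mg$ for $r>0$. Take $\psi\in C_c^\infty(\R)$ with $\psi\ge0$ and $\int\psi=1$, and let $\Psi$ be as above. Test the inequality for $\ell_+$ with $\Psi(t-r)g$ and integrate by parts. We get
\begin{align*}
\int_M\Psi(t-r)\,\ell_+\,(mg-\Delta g)
&\le\int_M\psi(t-r)\,\nabla r\cdot(g\nabla\ell_+-\ell_+\nabla g)\\
&\le C\int_M\psi(t-r)b(\theta)e^{-2\kappa r}.
\end{align*}
The left-hand side is non-decreasing in $t$ and is eventually positive. Hence $\int b\,d\nu>0$ by \eqref{nu}. The support of $b$ can be chosen inside any neighborhood of $p$, so $p\in\supp\nu$.
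\end{proof}

\begin{Lem}\label{l3}
For every $G\in\mathcal P(\Omega)$, we have
$$
\lim_{t\to\infty}\|[u_G](t)\|^2=2\int_\Omega\int_\R|\partial_sG|^2\,ds\,d\nu.
$$
\end{Lem}

\begin{proof}
Write $u_G=e^{-\kappa r}y$, where $y=\chi(r)G(t-r,\theta)$. For each $t$, this is a Lipschitz function with compact support in $\{r\ge1\}$. Integration by parts gives
$$
\|[u_G](t)\|^2=\int_Me^{-2\kappa r}\bigl(|\partial_ty|^2+|\nabla y|^2+h|y|^2\bigr),
$$
where, by \eqref{dr},
$$
h=e^{\kappa r}He^{-\kappa r}=\kappa(\kappa+1)\eps+O(e^{-2r}).
$$
Let $G$ be supported in $[s_0,\infty)\times K$ with $K\subset\Omega$ compact. Put $\Gamma(s)=e^{-2\kappa s}$ for $s\ge s_0$, and $\Gamma(s)=0$ otherwise. By \eqref{ang}, on the set $\{r\ge1,\ \theta\in K\}$ we have
$$
|\partial_ty|^2+|\nabla y|^2+h|y|^2=2|\partial_sG(t-r,\theta)|^2+O\bigl((\eps+e^{-r})\Gamma(t-r)\bigr).
$$
The functions $\Gamma(t-r)$ are uniformly bounded and tend to zero pointwise. So the remainder contributes $o(1)$, by \eqref{def} and dominated convergence. The function $|\partial_sG|^2$ is a finite sum of products to which \eqref{nu} applies.
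\end{proof}

\subsection{Existence of the wave operator}
Since $(\kappa+1)^2=\kappa^2+m$, formula \eqref{lin} provides two exact solutions of \eqref{we} on every minimal submanifold:
\begin{equation}\label{exact}
e^{-\kappa t}\qquad\text{and}\qquad e^{-(\kappa+1)t}\cosh r.
\end{equation}
A suitable combination of them nearly vanishes on the front $r=t$. Cutting it off there leads to the profile
$$
\gamma_0(s)=\begin{cases}e^{-\kappa s}-e^{-(\kappa+1)s},&s\ge0,\\0,&s<0.\end{cases}
$$
The next lemma is the main step.

\begin{Lem}\label{l4}
Let $M$ have finite density over $\Omega$, let $G=\gamma_0(s)a(\theta)$ with $a\in C_c^\infty(\Omega)$, and put $X_t=U_{-t}[u_G](t)$. Then, for large $s$ and all $t\ge s$,
\begin{equation}\label{orth}
\bigl|\langle X_s,X_t\rangle-\|X_s\|^2\bigr|\le Ce^{-s/2}.
\end{equation}
Consequently, $X_t$ converges in norm as $t\to\infty$.
\end{Lem}

\begin{proof}
Define a smooth function on $\R\times M$ by
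$$
v=\chi(r)a(\theta)v_0,\qquad v_0=e^{-\kappa t}-e^{-(\kappa+1)t}e^{r}.
$$
Then $u_G=v$ for $r<t$ and $u_G=0$ for $r>t$. Put $f=(\partial_t^2+H)v$. Since $e^r=2\cosh r-e^{-r}$ and the functions \eqref{exact} solve \eqref{we}, we have
$$
|(\partial_t^2+H)v_0|\le Ce^{-\kappa t-r},\qquad |v_0|+|\nabla v_0|\le2e^{-\kappa t},\qquad 1\le r\le t.
$$
Together with \eqref{ang}, this gives $|f|\le Ce^{-\kappa t-r}$ on $M_t$. Moreover, $f$ vanishes unless $r\ge1$ and $\theta\in\supp a$. Either $\kappa=1/2$ or $\kappa\ge1$, so \eqref{shell} yields
\begin{equation}\label{err}
\|f(t)\|_{L^2(M_t)}^2\le Ce^{-2\kappa t}\sum_{1\le j\le t}e^{(2\kappa-2)j}\le Ce^{-t}.
\end{equation}

Fix $s$, and let $u$ be the solution of \eqref{we} that has the same Cauchy data as $u_G$ at time $s$. These data belong to $H^1\times L^2$ and are supported in $M_s$. We have $[u](t)=U_tX_s$. For $t\ge s$, the functions $u(t)$ and $\partial_tu(t)$ are supported in $M_t$, where $u_G$ and its first derivatives agree almost everywhere with those of $v$. Therefore
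\begin{align*}
\langle X_s,X_t\rangle=\langle[u](t),[u_G](t)\rangle
&=\int_M\bigl(\nabla u\cdot\nabla\bar v-\kappa^2u\bar v+\partial_tu\,\partial_t\bar v\bigr)\\
&=\int_M\bigl(u\,\overline{Hv}+\partial_tu\,\partial_t\bar v\bigr).
\end{align*}
Here $v$ is smooth and $u$ is a weak solution with compact support in space. We can thus differentiate in $t$ and obtain
$$
\frac{d}{dt}\langle X_s,X_t\rangle=\int_{M_t}\partial_tu\,\bar f.
$$
By conservation of energy and Lemma \ref{l3}, $\|\partial_tu(t)\|\le\|X_s\|\le C$. Integrating from $s$ to $t$ and using \eqref{err}, we get \eqref{orth}. Hence
$$
\|X_t-X_s\|^2=\|X_t\|^2-\|X_s\|^2+O(e^{-s/2}).
$$
The norms $\|X_t\|$ converge by Lemma \ref{l3}, so $X_t$ is a Cauchy family.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t3}.}
Suppose that $M$ has finite density over $\Omega$. Let $\mathcal P_0$ be the linear space of those $G\in\mathcal P(\Omega)$ for which the limit \eqref{wo} exists. Since $U_t$ is unitary, Lemma \ref{l3} shows that $\mathcal P_0$ is closed in $\mathcal P(\Omega)$ with respect to the seminorm $\|\partial_sG\|_{L^2(ds\,d\nu)}$. It also gives the first identity in \eqref{iso} on $\mathcal P_0$. If $G_\tau=G(\cdot+\tau,\cdot)$, then $u_{G_\tau}(t)=u_G(t+\tau)$. So $\mathcal P_0$ is invariant under translations, and the second identity holds on it as well.

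By Lemma \ref{l4}, $\mathcal P_0$ contains all functions $\gamma_0(s+\tau)a(\theta)$. The Fourier transform
$$
\int_\R\gamma_0'(s)e^{-iks}\,ds=\frac{ik}{(\kappa+ik)(\kappa+1+ik)}
$$
is nonzero almost everywhere, so the translates of $\gamma_0'$ span a dense subspace of $L^2(\R)$. Thus $\{\partial_sG:G\in\mathcal P_0\}$ is dense in $L^2(ds\,d\nu)$, and $\mathcal P_0=\mathcal P(\Omega)$. The support of $\nu$ was found in Lemma \ref{l2}.

Conversely, suppose that the wave operator exists, and let $K\subset\Omega$ be compact. Take $G=\gamma(s)a(\theta)$ with $\gamma'=1$ on $[0,1]$ and $a=1$ on $K$. For large $t$,
$$
\int_{\{t-1\le r\le t,\ \theta\in K\}}e^{-2\kappa r}\le\|\partial_tu_G(t)\|^2\le\|U_{-t}[u_G](t)\|^2\le C.
$$
Summing over unit shells gives \eqref{fd}.\qed

\subsection{Spectral consequences}\

\noindent{\bf Proof of Theorem \ref{t1}.}
By Theorem \ref{t3} and its proof, the map $\sqrt2\,\partial_sG\mapsto WG$ extends to an isometry of $L^2(\R;L^2(\nu))$ into $L^2(M)\oplus L^2(M)$ that intertwines translations with $U_t$. The group $U_t$ is unitarily equivalent to $e^{itA}\oplus e^{-itA}$. Restricting to positive frequencies, we see that a part of $A$ is unitarily equivalent to multiplication by $k$ in $L^2(\R_+,dk;L^2(\nu))$.

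The set $\supp\nu=\Omega\cap\dM$ is nonempty, and it has no isolated points by Lemma \ref{a1}. So it is infinite, and $\dim L^2(\nu)=\infty$. Since $-\Delta=\kappa^2+A^2$ and $L^2(M)$ is separable, the absolutely continuous part of $-\Delta$ has countably infinite multiplicity at almost every point of $[\kappa^2,\infty)$, and there is no spectrum elsewhere. That is the unitary equivalence class of $-\Delta_{\HH^m}$.\qed

\medskip

\noindent{\bf Proof of Corollary \ref{c1}.}
The solutions in $(a)$ are proper and have finite density, see \cite[p.~485]{An} and \cite[Section~1]{LMMV}.

In case $(b)$, write the given subset as $\Omega\cap\dM$ with $\Omega$ open. For $x\in M$ with $r(x)>0$, apply the convex hull property to the function \eqref{ell} with $p=\theta(x)$, and let $\tau\uparrow\tanh r(x)$. We find $p'\in\dM$ with $\langle p',\theta(x)\rangle\ge\tanh r(x)$, and therefore
$$
|p'-\theta(x)|\le2e^{-r(x)}.
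$$
Let $K\subset\Omega$ be compact and let $j$ be large. Use the covering assumption with $\delta=e^{-j}$. It shows that the part $\{j\le r\le j+1,\ \theta\in K\}$ of $M$ is covered by $O(e^{(m-1)j})$ hyperbolic balls of a fixed radius. By the minimizing property, the volume of $M$ in such a ball does not exceed the area of its boundary sphere. Hence \eqref{fd} holds and Theorem \ref{t1} applies.

Finally, an open subarc of a Jordan curve is relatively open in it, and a rectifiable arc is covered by $O(\delta^{-1})$ balls of radius $\delta$.\qed

\section{The logarithmic integral}\label{s3}

For a non-negative function $w$ on $\R$, put
$$
\mathcal J(w)=\frac1\pi\int_\R\log w(k)\,\frac{\kappa\,dk}{k^2+\kappa^2}.
$$
Let $\mathcal A$ be the set of functions
\begin{equation}\label{phi}
\phi(k)=\int_0^\infty e^{isk}\psi(s)\,ds,\qquad\psi\in C_c^\infty(0,\infty).
\end{equation}
For the following classical result, see \cite[Chapter~4]{DM} or \cite[Section~9 and Appendix]{De06}.

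\begin{Thm}[Szeg\H{o}--Krein]\label{sk}
Let $\sigma=w\,dk+\sigma_{\mathbf s}$ be a measure on $\R$ such that $(1+k^2)^{-1}\in L^1(\sigma)$. Then
\begin{equation}\label{ext}
\inf\Bigl\{\int_\R|\phi|^2\,d\sigma:\ \phi\in\mathcal A,\ \phi(i\kappa)=1\Bigr\}=4\pi\kappa\,e^{\mathcal J(w)},
\end{equation}
where $e^{-\infty}=0$.
\end{Thm}

The inequality ``$\le$'' in \eqref{ext} remains true for measures of polynomial growth, see Section \ref{a2}.

\medskip

\noindent{\bf Proof of Theorem \ref{t4}.}
We use only that $M$ is complete, that $H\ge0$, and that the intrinsic ball of radius $T$ about $x$ lies in $M_T$. These facts also hold for the more general ambient manifolds. Indeed, the Hessian comparison theorem gives $\Delta r\ge2\kappa$ weakly. Then $2\kappa\|f\|^2\le2\|f\|\,\|\nabla f\|$ for $f\in C_c^\infty(M)$, so $H\ge0$. By elliptic regularity, $\mu_x$ has polynomial growth.

Take $\phi$ as in \eqref{phi} with $\phi(i\kappa)=1$. For $T>\max\supp\psi$, put
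$$
F_T(k)=e^{-iTk}\phi(k)+e^{iTk}\phi(-k)=2\int_0^T\cos\bigl((T-s)k\bigr)\psi(s)\,ds.
$$
Let $K_T$ be the integral kernel of $F_T(A)$ with one argument fixed at $x$. It is smooth, it is supported in $M_T$ by finite propagation speed, and $\|K_T\|^2=\int|F_T|^2d\mu_x$.

For $f\in C_c^\infty(M)$, the function $y(\tau)=\int_M\cos(\tau A)f$ satisfies $y''=\kappa^2y$ and $y'(0)=0$. Thus $y(\tau)=\cosh(\kappa\tau)\int_Mf$, and $\int_MF_T(A)f=F_T(i\kappa)\int_Mf$. Letting $f$ tend to the unit mass at $x$, we get $\int_MK_T=F_T(i\kappa)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|F_T(i\kappa)|^2\le|M_T|\int_\R|F_T|^2\,d\mu_x.
\end{equation}
As $T\to\infty$, we have $e^{-\kappa T}F_T(i\kappa)\to1$ and $e^{-2\kappa T}\mathcal V(T)\to\omega/(2^m\kappa)$. Next,
$$
|F_T(k)|^2=|\phi(k)|^2+|\phi(-k)|^2+2\operatorname{Re}\bigl(e^{-2iTk}\phi(k)\overline{\phi(-k)}\bigr).
$$
The integral of the last term against $w_x\,dk$ tends to zero by the Riemann--Lebesgue lemma. On the singular part, we bound that term by the sum of the first two. Since $\mu_x$ is even,
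$$
\limsup_{T\to\infty}\int_\R|F_T|^2\,d\mu_x\le2\int_\R|\phi|^2\,d\sigma,\qquad\sigma=w_x\,dk+2\mu_{x,\mathbf s}.
$$
Multiply \eqref{cs} by $e^{-2\kappa T}$, and let $T\to\infty$ along a sequence on which $\Theta(T)\to\Theta_x$. Then take the infimum over $\phi$. We obtain
$$
1\le\Theta_x\cdot\frac{\omega}{2^m\kappa}\cdot8\pi\kappa\,e^{\mathcal J(w_x)}.
$$
By Section \ref{a3}, $e^{\mathcal J(w_0)}=2^{m-3}/(\pi\omega)$, so this is \eqref{sz}.\qed

\section{Minimal discs with singular spectrum}\label{s4}

We prescribe the second fundamental form by a lacunary series. The induced metric is then an integrable perturbation of a rotationally symmetric metric with sparse bumps of curvature.

\subsection{The construction}
The description of minimal surfaces in $\HH^3$ by holomorphic quadratic differentials is classical, see \cite{Uh}. Let $g_0=4(1-|z|^2)^{-2}|dz|^2$ be the hyperbolic metric on the unit disc. Let $\Delta_0$ be its Laplacian and $s$ the $g_0$-distance to the origin. Then $e^{-s}\le1-|z|^2\le4e^{-s}$. In this section, $L^1$ refers to the area of $g_0$.

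Take a small $c>0$ and integers $N_j$ with $N_1\ge3$ and $N_{j+1}\ge N_j^3$. Put $s_j=\log N_j$ and
$$
q(z)=c\sum_{j\ge1}N_j^2z^{N_j},\qquad \Phi_j(z)=\frac c4N_j^2|z|^{N_j}(1-|z|^2)^2,
$$
$$
Q=\frac{|q|^2(1-|z|^2)^4}{16},\qquad\widetilde Q=\sum_{j\ge1}\Phi_j^2.
$$
Both $Q$ and $\widetilde Q$ are smooth, and $\widetilde Q$ is radial. With $\eta=N_j(1-|z|^2)$, which is comparable to $e^{s_j-s}$, we have $\Phi_j=\frac c4\eta^2(1-\eta/N_j)^{N_j/2}$. Hence
\begin{equation}\label{bump}
\Phi_j\le Cc\,e^{-2|s-s_j|},\qquad\text{and}\qquad\Phi_j\ge c/C\quad\text{if }|s-s_j|\le1\text{ and $j$ is large},
\end{equation}
with an absolute constant $C$. Fix $\delta\in(0,1/20]$. For small $c$, we have $Q,\widetilde Q\le\delta$, whatever the choice of $\{N_j\}$. For $i<j$, estimate \eqref{bump} gives
$$
\|\Phi_i\Phi_j\|_{L^1}\le CN_i^2\int_0^\infty e^{-s}e^{-2|s-s_j|}\,ds\le CN_i^2/N_j.
$$
Since $|Q-\widetilde Q|\le2\sum_{i<j}\Phi_i\Phi_j$, it follows that $Q-\widetilde Q\in L^1$.

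\begin{Lem}\label{l5}
There are smooth functions $\xi,\widetilde\xi$ on the disc, with values in $[0,\delta]$, such that the metrics $g=e^{-2\xi}g_0$ and $\widetilde g=e^{-2\widetilde\xi}g_0$ have curvatures $-1-Qe^{4\xi}$ and $-1-\widetilde Qe^{4\widetilde\xi}$, respectively. Moreover, $\widetilde\xi$ is radial and $\xi-\widetilde\xi\in L^1$.
\end{Lem}

\begin{proof}
The curvature of $g$ is $e^{2\xi}(\Delta_0\xi-1)$, so the equation for $\xi$ reads
$$
(2-\Delta_0)\xi=\mathcal N(Q,\xi),\qquad\mathcal N(Q,\xi)=Qe^{2\xi}+e^{-2\xi}-1+2\xi.
$$
On $[0,\delta]^2$, we have $0\le\mathcal N\le2\delta$, $|\partial_\xi\mathcal N|\le1$, and $|\partial_Q\mathcal N|\le2$. The operator $(2-\Delta_0)^{-1}$ has a positive symmetric kernel, commutes with rotations, and has norm $1/2$ on $L^\infty$ and on $L^1$. Therefore the iterates
$$
\xi_0=0,\qquad\xi_{k+1}=(2-\Delta_0)^{-1}\mathcal N(Q,\xi_k)
$$
take values in $[0,\delta]$ and converge uniformly to a solution $\xi$. It is smooth by elliptic regularity. The same scheme with $\widetilde Q$ gives a radial solution $\widetilde\xi$. Finally,
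$$
\|\xi_{k+1}-\widetilde\xi_{k+1}\|_{L^1}\le\tfrac12\|\xi_k-\widetilde\xi_k\|_{L^1}+\|Q-\widetilde Q\|_{L^1},
$$
and Fatou's lemma gives $\|\xi-\widetilde\xi\|_{L^1}\le2\|Q-\widetilde Q\|_{L^1}$.
\end{proof}

The form $\operatorname{Re}(q\,dz^2)$ has eigenvalues $\pm\lambda$ with respect to $g$, where
$$
\lambda=\sqrt Q\,e^{2\xi}\le2\sqrt\delta<1/2.
$$
It satisfies the Codazzi equations because $q$ is holomorphic, and Lemma \ref{l5} is the Gauss equation. By Bonnet's theorem, the disc $M$ with the complete metric $g$ has an isometric minimal immersion into $\HH^3$ with principal curvatures $\pm\lambda$. We take $o$ to be the image of the origin.

\subsection{The density}
Let $\mathfrak n(x)$ be the number of indices $j$ with $s_j\le x$.

\begin{Lem}\label{l6}
The immersion is a proper embedding, and
$$
\log\Theta(R)\le C\bigl(1+\mathfrak n(4R+4)\bigr),\qquad R\ge1,
$$
where $C$ does not depend on $\{N_j\}$.
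\end{Lem}

\begin{proof}
The metric $g$ is complete and negatively curved. So all its geodesics are minimizing, and geodesic polar coordinates are global. Consider a geodesic that starts at the origin and is parametrized by its arc length $\rho$.

Since $g\le g_0\le4g$, this curve is a quasi-geodesic of $g_0$ with absolute constants, and $s\le2\rho$ on it. By the stability of quasi-geodesics \cite[Theorem~III.H.1.7]{BH}, each initial piece of the curve stays within a bounded distance of a radial segment. Hence the time it spends in any annulus $\{k\le s\le k+1\}$ is bounded by an absolute constant. Now \eqref{bump} gives
\begin{equation}\label{L}
\int_0^\rho\lambda\le L(\rho),\qquad L(\rho):=C\bigl(1+\mathfrak n(2\rho)\bigr).
\end{equation}
The Jacobian $J$ of geodesic polar coordinates solves $J''=(1+\lambda^2)J$ with $J(0)=0$, $J'(0)=1$. Thus $(J+J')'\le(1+\lambda)(J+J')$, and
\begin{equation}\label{J}
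J(\rho)\le e^{\rho+L(\rho)}.
\end{equation}

As a curve in $\HH^3$, the geodesic has curvature at most $\lambda$. So $y=\cosh r$ satisfies $y''\ge(1-\lambda)y$ along it, with $y(0)=1$ and $y'(0)=0$. In particular, $y>1$ for $\rho>0$. The same reasoning applies with any base point, so the immersion is injective. The function $p=y'/y$ takes values in $[0,1]$, and
$$
p'\ge1-\lambda-p^2\ge1-\lambda-p.
$$
Integration gives
$$
r\ge\log y\ge\rho-1-\int_0^\rho\lambda.
$$
Since $\lambda<1/2$, we get $\rho\le2r+2$, so the immersion is proper. By \eqref{L}, we also have $\rho\le R+1+L(2R+2)$ on $M_R$. Together with \eqref{J}, this yields
$$
|M_R|\le2\pi\exp\bigl(R+1+2L(2R+2)\bigr).
$$
It remains to divide by $\mathcal V(R)=2\pi(\cosh R-1)$.
\end{proof}

\subsection{The rotationally symmetric metric}
We need the following theorem of Remling \cite{Re}, stated here for bounded potentials.

\begin{Thm}[Remling]\label{rem}
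Let $P$ be a bounded real function on a right half-line, and let $\Sigma$ be an essential support of the absolutely continuous spectrum of $-d^2/d\rho^2+P$ with the Dirichlet condition. Suppose that $\rho_j\to\infty$ and that $P(\rho_j+\cdot)\to P_\infty$ in the weak-$*$ sense. Then $P_\infty$ is reflectionless on $\Sigma$: its two Titchmarsh--Weyl functions satisfy $m_+(E+i0)=-\overline{m_-(E+i0)}$ for almost every $E\in\Sigma$.
\end{Thm}

\begin{Lem}\label{l7}
The Laplacian of $\widetilde g$ has no absolutely continuous spectrum.
\end{Lem}

\begin{proof}
Write $\widetilde g=d\rho^2+J(\rho)^2d\vartheta^2$. Here $\rho$ is a function of $s$ with $1/2\le d\rho/ds\le1$. Put $\rho_j=\rho(s_j)$. We have $J''=(1+b)J$ with $b=\widetilde Qe^{4\widetilde\xi}$. By \eqref{bump}, there is $c_1>0$ such that
\begin{equation}\label{b}
0\le b\le C\sum_je^{-|\rho-\rho_j|},\qquad b\ge c_1\quad\text{if }|\rho-\rho_j|\le\tfrac12\text{ and $j$ is large}.
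\end{equation}
The function $\zeta=(J'/J-1)/2$ is positive, because $(J'-J)'=-(J'-J)+bJ$ and $J'-J=1$ at $\rho=0$. It solves
\begin{equation}\label{ric}
\zeta'=b/2-2\zeta-2\zeta^2.
\end{equation}
From $\zeta'\le b/2-2\zeta$, \eqref{b}, and \eqref{ric}, we get
\begin{equation}\label{z}
\zeta+|\zeta'|\le Ce^{-\rho}+C\sum_je^{-|\rho-\rho_j|},\qquad\rho\ge1.
\end{equation}

Separate variables and multiply by $\sqrt J$. Then $-\Delta_{\widetilde g}-1/4$ becomes the direct sum of the operators
$$
-\frac{d^2}{d\rho^2}+P_l,\qquad P_l=\zeta'+\zeta^2+\zeta+\frac{l^2}{J^2},\qquad l\in\mathbb Z.
$$
A Dirichlet condition at $\rho=1$ changes the resolvent of each of them by an operator of finite rank, and the part on $(0,1)$ has discrete spectrum. So it suffices to treat the part on $(1,\infty)$. That operator is non-negative and its potential is bounded. Suppose that, for some $l$, the corresponding set $\Sigma\subset(0,\infty)$ has positive measure.

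The gaps between the points $\rho_j$ grow geometrically. By \eqref{z}, along a subsequence, $\zeta(\rho_j+\cdot)$ converges locally uniformly to a Lipschitz function $\zeta_\infty\ge0$ with $\zeta_\infty(x)+|\zeta_\infty'(x)|\le Ce^{-|x|}$. Integrating \eqref{ric} over $[\rho_j-\frac12,\rho_j+\frac12]$ and using \eqref{b}, we see that $\zeta_\infty\not\equiv0$. Along the same subsequence, $P_l(\rho_j+\cdot)$ has the weak-$*$ limit $P_\infty=\zeta_\infty'+\zeta_\infty^2+\zeta_\infty$. Therefore
\begin{equation}\label{pos}
|P_\infty(x)|\le Ce^{-|x|},\qquad\int_\R P_\infty=\int_\R(\zeta_\infty^2+\zeta_\infty)>0.
\end{equation}

By Theorem \ref{rem}, the reflection coefficient of $P_\infty$ vanishes for almost every $k>0$ with $k^2\in\Sigma$. Since $P_\infty$ decays exponentially, this coefficient is real analytic for $k>0$. So it vanishes identically. A real potential with $\int(1+x^2)|P_\infty|<\infty$ and zero reflection coefficient is either zero or a multisoliton potential, and in both cases it is non-positive \cite{DT}. This contradicts \eqref{pos}.
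\end{proof}

\subsection{Comparison of the two metrics}
We use the following result, see \cite[Theorem~XI.13]{RS}. It was applied to perturbations of Riemannian metrics in \cite{HPW}.

\begin{Thm}[Belopol'skii--Birman]\label{bb}
Let $B_1$, $B_2$ be self-adjoint operators in Hilbert spaces $\mathcal H_1$, $\mathcal H_2$, with spectral projections $E_1$, $E_2$. Let $\mathcal I\colon\mathcal H_1\to\mathcal H_2$ be a bounded invertible operator that maps the domain of $B_1$ onto the domain of $B_2$. Suppose that, for every bounded interval $I$, the operator $E_2(I)(B_2\mathcal I-\mathcal IB_1)E_1(I)$ is of trace class and $(\mathcal I^*\mathcal I-1)E_1(I)$ is compact. Then the absolutely continuous parts of $B_1$ and $B_2$ are unitarily equivalent.
\end{Thm}

\noindent{\bf Proof of Theorem \ref{t2}.}
Let $C$ be the constant from Lemma \ref{l6}. Choose $N_j$ so large that $\log\Lambda(R)\ge C(1+j)$ whenever $4R+4\ge s_j$. Then $M$ is a properly embedded minimal disc with $\Theta(R)\le\Lambda(R)$ for large $R$. Its principal curvatures are at most $2\sqrt\delta$ in absolute value. Since $\mathfrak n(x)=O(\log x)$, the density grows subexponentially. Hence the spectrum is $[1/4,\infty)$ by the theorem from \cite{LMMV} quoted in the Introduction.

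Apply Theorem \ref{bb} to
$$
B_1=-\Delta_{\widetilde g}=-e^{2\widetilde\xi}\Delta_0,\qquad B_2=-\Delta_g=-e^{2\xi}\Delta_0,
$$
with $\mathcal I$ the identity map between the two $L^2$ spaces. Both operators have the same domain as $\Delta_0$, namely $H^2(\HH^2)$. This space embeds in $L^\infty$, so $E_1(I)$ and $E_2(I)$ are bounded from $L^2$ to $L^\infty$. Consequently, $fE_1(I)$ and $fE_2(I)$ are Hilbert--Schmidt operators for every $f\in L^2$. We have
$$
B_2\mathcal I-\mathcal IB_1=(e^{2\xi-2\widetilde\xi}-1)\,\mathcal IB_1,\qquad\mathcal I^*\mathcal I-1=e^{2\widetilde\xi-2\xi}-1.
$$
By Lemma \ref{l5}, both multipliers belong to $L^1\cap L^\infty$. The first is thus a product of two $L^2$ functions, which gives the trace class condition. The second belongs to $L^2$, which gives compactness. Theorem \ref{bb} and Lemma \ref{l7} now show that $-\Delta_g$ has no absolutely continuous spectrum.\qed

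\section{Appendix}

\subsection{Isolated points at infinity}
We include a proof of the following standard fact.

\begin{Lem}\label{a1}
The set $\dM$ has no isolated points.
\end{Lem}

\begin{proof}
Use the half-space model $\{(x,y):x\in\R^{n-1},\ y>0\}$, and suppose that $\infty$ is an isolated point of $\dM$. The rest of $\dM$ then lies in a ball $\{|x|\le R_0\}$. Every point with $|x|>R_0$ belongs to a Euclidean half-ball whose closed base misses that ball. By the convex hull property, $M\subset\{|x|\le R_0\}$. Hence there are points $z_j\in M$ with $y(z_j)\to\infty$.

The functions $\ell_i=x_i/y$, $1\le i\le n-1$, are linear. The sum $F=\sum\ell_i^2$ equals $\sinh^2$ of the distance to the axis $\{x=0\}$. Let $D_j$ be the compact part of $M$ at ambient distance at most $1$ from $z_j$. Then $\max_{D_j}F\to0$. The ambient gradients of the $\ell_i$ are orthonormal on the axis, and the $\ell_i$ are invariant under dilations. Therefore, on $D_j$,
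$$
\Delta F=2mF+2\sum_i|\nabla\ell_i|^2\ge2(m-1)-o(1)\ge1
$$
for large $j$. By \eqref{lin}, the function $F-(2m)^{-1}\cosh\dist(\cdot,z_j)$ is strictly subharmonic on $D_j$. So its maximum is attained at distance $1$ from $z_j$. Comparing with the value at $z_j$, we get $\max_{D_j}F\ge(\cosh1-1)/(2m)$, a contradiction.
\end{proof}

\subsection{Measures of polynomial growth}\label{a2}
Let $\sigma=w\,dk+\sigma_{\mathbf s}$ have polynomial growth. Choose an integer $N$ such that the measure $|d|^2\sigma$ is finite, where $d(k)=(2\kappa)^N(\kappa-ik)^{-N}$. The function $d$ is outer in the upper half-plane and $d(i\kappa)=1$, so $\mathcal J(|d|^2w)=\mathcal J(w)$.

If $\phi\in\mathcal A$, then $d\phi$ has the form \eqref{phi} with a Schwartz function $\psi$ supported in $(0,\infty)$. Cutting off $\psi$, we approximate $d\phi$ by elements of $\mathcal A$ in the Schwartz class, hence in $L^2(\sigma)$, and also at the point $i\kappa$. So the infimum in \eqref{ext} for $\sigma$ does not exceed the infimum for $|d|^2\sigma$. The latter equals $4\pi\kappa e^{\mathcal J(w)}$ by Theorem \ref{sk}.

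\subsection{The Plancherel measure}\label{a3}
In our normalization, the Plancherel density of $\HH^m$ is (see \cite{He})
\begin{equation}\label{pl}
w_0(k)=\frac{2^{m-3}}{\pi\omega}\,|D(k)|^2,\qquad
D(z)=\frac{\sqrt\pi\,\Gamma(\kappa-iz)}{2^{m-2}\,\Gamma(m/2)\,\Gamma(-iz)},
\end{equation}
where $\Gamma$ is Euler's function. For example, $w_0=k\tanh(\pi k)/(4\pi)$ if $m=2$, and $w_0=k^2/(4\pi^2)$ if $m=3$.

By Stirling's formula, $D(z)z^{-1}(z+i)^{1-\kappa}$ is holomorphic, bounded, and bounded away from zero in the closed upper half-plane. Hence $\log|D|$ is the Poisson integral of its boundary values. The duplication formula gives $D(i\kappa)=1$. Therefore $e^{\mathcal J(w_0)}=2^{m-3}/(\pi\omega)$.

\end{document}
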